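\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\plf}{$\mathrm{Pl}_4$}
\newcommand{\plfnof}{$\mathrm{Pl}_{4,4f}$}
\newcommand{\TT}{\mathcal{T}}

\newcounter{claims}
\newcommand{\claimz}[2]{\refstepcounter{claims}\par\medskip\noindent
{\bf (\theclaims)}~~{\em #2}\label{#1}\par\medskip}
\newcommand{\refclaim}[1]{(\ref{#1})}

\title{A short proof of the description of planar\\ 4-critical graphs with four triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey answered a question of Erd\H{o}s by finding all planar $4$-critical graphs with exactly four triangles. We give a simpler proof of their theorem. It reduces the problem to $3$-connected graphs, and settles these by comparing the two ways of collapsing a single $4$-face.
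\end{abstract}

\section{Introduction}

Gr\"otzsch~\cite{grotzsch} proved that three colors suffice for planar graphs without triangles. Gr\"unbaum and Aksenov showed that a few triangles do no harm.

\begin{theorem}[\cite{aksenov,grunbaum}]\label{thm-ga}
A planar graph that is not $3$-colorable has at least four triangles.
\end{theorem}

A graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are. As in~\cite{BDKLY}, a \emph{\plf-graph} is a plane $4$-critical graph with exactly four triangles, and a \emph{\plfnof-graph} is a \plf-graph with no $4$-face. Examples other than $K_4$ were found by Havel~\cite{havel}, by Aksenov and Mel'nikov~\cite{aksmel} and by Thomas and Walls~\cite{TW}. In 1990 Erd\H{o}s asked for the full list (see~\cite{steinberg}). It was obtained by Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey~\cite{BDKLY}, and it involves two constructions.

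A \emph{link} is a graph with two distinguished vertices $x$ and $y$, its \emph{ends}, built by the following rules.
\begin{itemize}
\item The edge $xy$ is a link.
\item Havel's graph $H_0$ is a link. It consists of disjoint triangles $pqu$ and $rsv$ and the edges $uv$, $yp$, $yr$, $xq$ and $xs$.
\item If $L$ is a link with ends $a$ and $b$, then adding vertices $x$, $y$, $q$ and edges $ya$, $yb$, $qa$, $qb$, $qx$ gives a link $D(L)$.
\end{itemize}
We write $K(L,L')$ for a graph obtained from $K_4$ by replacing two disjoint edges with links $L$ and $L'$, each attached in either direction. Let $\TT$ be the class of these graphs. In~\cite{BDKLY} it is called $\mathcal{TW}\cup\mathcal{TW}_1\cup\mathcal{TW}_2$, where the index counts the copies of $H_0$.

\begin{theorem}[\cite{BDKLY}]\label{thm-list}
The \plfnof-graphs are exactly the plane drawings of the graphs in $\TT$.
\end{theorem}

A \emph{patch} is a plane graph $P$ whose outer face is bounded by a $6$-cycle $C_P=xz'yx'zy'$ and whose other faces are bounded by $4$-cycles. It is \emph{critical} if each of its $4$-cycles bounds a face and each of $x'$, $y'$, $z'$ has at least three neighbors. Let $v$ be a vertex of a plane graph with exactly three neighbors $x$, $y$ and $z$. To \emph{replace $v$ with $P$}, delete $v$ and draw $P$ in its place, so that all vertices of $P$ except $x$, $y$ and $z$ are new. An \emph{expansion} of a plane graph is the result of replacing some pairwise non-adjacent vertices of degree $3$, possibly none, with patches. The main theorem of~\cite{BDKLY} is the following.

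\begin{theorem}[\cite{BDKLY}]\label{thm-main}
A plane graph is a \plf-graph if and only if it is an expansion of a \plfnof-graph in which all patches are critical.
\end{theorem}

The proof in~\cite{BDKLY}, the only one we know of, first studies triangles in $4$-Ore graphs. It then excludes several configurations from a minimal counterexample, collapses a $4$-face, and examines the ways of undoing the collapse, using the classification of critical graphs with a precolored $7$-cycle. We derive Theorems~\ref{thm-list} and~\ref{thm-main} from one of their special cases.

\begin{theorem}\label{thm-3con}
Every $3$-connected \plf-graph is an expansion of $K_4$.
\end{theorem}

Call a cycle of a \plf-graph \emph{balanced} if it has two $3$-faces on each side. We show that a minimal counterexample to Theorem~\ref{thm-3con} has no balanced $5$-cycle. Collapsing a $4$-face along either diagonal then leads to a smaller \plf-graph with a $2$-cut through the new vertex, and these two cuts cannot coexist in the plane. The argument needs no reducible configurations, no precolored $7$-cycles and no theory of triangles in $4$-Ore graphs.

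Apart from textbook facts, we use four results, all of which are also used in~\cite{BDKLY}. They are Theorem~\ref{thm-ga}, two precoloring theorems stated in Section~\ref{sec-patch}, and the following consequence of the main theorem of~\cite{KYbrooks}.

\begin{theorem}[Kostochka and Yancey~\cite{KYbrooks}]\label{thm-ky}
A $3$-connected $4$-critical graph with $n>4$ vertices has more than $(5n-2)/3$ edges.
\end{theorem}

Several ideas are borrowed. Collapsing $4$-faces until an edge bound applies is the method of~\cite{KYgrotzsch,BKLY}. The decomposition of critical graphs along $2$-cuts goes back to Dirac~\cite{dirac}. From~\cite{BDKLY} we take the proof of Lemma~\ref{lem-patch}, the inspection behind Lemma~\ref{lem-T}, and the count of facial triangles in Lemma~\ref{lem-star}; all three are proved here in full. The flow argument in Lemma~\ref{lem-even} follows Dvo\v{r}\'ak and Lidick\'y~\cite{DL}.

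Section~\ref{sec-patch} deals with short cycles and patches, and Section~\ref{sec-cut} with $2$-cuts. Theorems~\ref{thm-list}, \ref{thm-main} and~\ref{thm-3con} are proved in Section~\ref{sec-main}.

\section{Short cycles and patches}\label{sec-patch}

A \emph{coloring} always means a proper $3$-coloring. We regard plane graphs as drawn in the sphere, so a cycle has two \emph{sides}, which are open disks. A $4$-critical graph has minimum degree at least $3$, and no complete subgraph separates it. Hence in a plane $4$-critical graph every face is bounded by an induced cycle, and every triangle bounds a face. Also, two vertices of such a graph form a \emph{$2$-cut}, that is, a separating set, if and only if they are non-adjacent and lie on two common faces.

\begin{theorem}[Aksenov~\cite{aksenov}; see {\cite[Lemma~2.1]{DKT}}]\label{thm-aks}
Let $H$ be a plane graph with at most one triangle, and let $C$ be a facial cycle of length $4$ or $5$. If some coloring of $C$ does not extend to $H$, then $|C|=5$ and $C$ shares an edge with a triangle.
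\end{theorem}

\begin{theorem}[Gimbel and Thomassen~\cite{GT}]\label{thm-gt}
Let $H$ be a triangle-free plane graph whose outer face is bounded by an induced $6$-cycle $C$. A coloring of $C$ fails to extend to $H$ if and only if every two opposite vertices of $C$ have the same color and $H$ contains a patch bounded by $C$.
\end{theorem}

\begin{lemma}\label{lem-disk}
Let $\Delta$ be a side of a cycle $C$ in a \plf-graph $G$, and let $t$ be the number of $3$-faces in $\Delta$.
\begin{itemize}
\item[\rm(a)] If $t\le 1$ and $|C|+t\le 5$, then $\Delta$ is a face.
\item[\rm(b)] If $t=0$ and $|C|=6$, then $\Delta$ is a face or all faces in $\Delta$ have length $4$.
\item[\rm(c)] If $t\le 1$ and $|C|+t\le 6$, then every odd face in $\Delta$ has length $3$.
\end{itemize}
\end{lemma}
\begin{proof}
A side of a triangle is a face or has $t=3$. So we may assume that $|C|\ge 4$ and that $\Delta$ is not a face. The subgraph $H$ drawn in the closure of $\Delta$ has exactly $t$ triangles. Deleting everything drawn in $\Delta$ makes $G$ colorable, so some coloring of $C$ does not extend to $H$. Thus (a) follows from Theorem~\ref{thm-aks}.

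In (b), $H$ contains a patch bounded by $C$: take $C$ with a chord if there is one, and use Theorem~\ref{thm-gt} otherwise. By (a), its inner faces are faces of $G$.

The only remaining case of (c) is $|C|=5$ and $t=1$. By Theorem~\ref{thm-aks}, the $3$-face in $\Delta$ shares an edge with $C$. The rest of $\Delta$ is bounded by a cycle of length $4$ or $6$, and (a) or (b) applies to it.
\end{proof}

Let $G$ be an expansion of $G_0$. The faces of $G$ outside the patches correspond to the faces of $G_0$ and have the same lengths. A new vertex lies on at most one of these faces. Every coloring of $G_0$ \emph{lifts} to a coloring of $G$, as follows. The patch that replaces $v$ is bipartite. Give the color of $v$ to its whole class containing $x'$, $y'$ and $z'$, and give any other color to its remaining new vertices.

\begin{lemma}\label{lem-patch}
An expansion $G$ of a \plf-graph $G_0$ is a \plf-graph if and only if all its patches are critical.
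\end{lemma}
\begin{proof}
Necessity follows from the minimum degree and Lemma~\ref{lem-disk}(a). For sufficiency we insert the patches one at a time, so suppose that a single vertex $v$ is replaced with a critical patch $P$.

The only common neighbor of $x$ and $y$ in $P$ is $z'$, since a second one would give a $4$-face making $z'$ a vertex of degree $2$. The same holds for the other two pairs. Hence $C_P$ is induced in $P$. Moreover, the triangles of $G$ with an edge in $P$ are of the form $xyz'$, up to symmetry, and they correspond to the triangles $xyv$ of $G_0$. So $G$ has four triangles.

The graph $G_0-v$ is colorable, and in each of its colorings $x$, $y$, $z$ have distinct colors, say $1$, $2$, $3$. Then $x'$, $y'$, $z'$ must get the colors $1$, $2$, $3$, so $G$ is not colorable by Theorem~\ref{thm-gt}.

It remains to color $G-e$ for each edge $e$. If $e\notin E(P)$, lift a coloring of $G_0-e$. If $e\in E(P)$, it suffices to extend the colors $1,2,3$ of $x,y,z$ to $P-e$. When $e\notin E(C_P)$, Theorem~\ref{thm-gt} does this: all $4$-cycles of $P$ bound faces, so $P-e$ contains no patch bounded by $C_P$. When $e\in E(C_P)$, say $e=xz'$, the graph $P-e+xy$ is triangle-free, and we apply Theorem~\ref{thm-aks} to its facial cycle $xyx'zy'$.
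\end{proof}

\section{The structure of \plf-graphs with a 2-cut}\label{sec-cut}

A colorable graph \emph{forces} $x=y$ if the vertices $x$ and $y$ have the same color in all its colorings, and it \emph{forces} $x\ne y$ if they never do. A graph that is minimal under inclusion with the first property is a \emph{quasi-vertex} with \emph{ends} $x$ and $y$. A graph that is minimal with the second property is a \emph{quasi-edge}.

Let $z$ be a vertex lying on two faces of a $2$-connected plane graph. These faces divide the edges at $z$ into two intervals. To \emph{split $z$ along the faces}, replace it by two vertices $x$ and $y$, each of which takes one interval.

\begin{lemma}\label{lem-T}
Every $n$-vertex graph $G\in\TT$ is planar and $4$-critical, and has four triangles and $(5n-2)/3$ edges. Moreover, the following hold.
\begin{itemize}
\item[\rm(a)] If an edge $e$ lies in two triangles, then $G=K(e,L')$ for some link $L'$.
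\item[\rm(b)] In any drawing of $G$, splitting a vertex $z$ along two $3$-faces gives a link with ends $x$ and $y$. Each of the two triangles becomes an $x$--$y$ path, and for each of these paths some coloring of the link uses only two colors on it.
\end{itemize}
\end{lemma}
\begin{proof}
Replacing an edge $xy$ of a $4$-critical graph with a quasi-edge $J$ preserves $4$-criticality. Indeed, $J$ admits exactly the same colors on $x$ and $y$ as the edge does, and every proper subgraph of $J$ also admits equal colors. Identifying the ends of $D(K_2)$ gives $K_4$, so $D(K_2)$ is a quasi-edge. Identifying the ends of $H_0$ gives the Moser spindle $K(K_2,D(K_2))$, so $H_0$ is a quasi-edge too (a coloring is given below). Now $G$ arises from $K_4$ by repeatedly replacing an edge with one of these two graphs. Each step preserves planarity, $4$-criticality and the value of $5|V|-3|E|$.

Every link is built by the operation $D$ from a \emph{core}, which is an edge or $H_0$. Each of the two cores accounts for two triangles of $G$, namely those containing the edge or those of $H_0$, and there are no other triangles. A triangle of $H_0$ meets no other triangle. A graph $K(D(L),L')$, viewed from the $4$-cycle added by $D$, has the form $K(L,D(L'))$. Hence we can write $G=K(L,L')$ where $L$ is whichever core we like.

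Consider two triangles with a common vertex $z$. If they belong to the same core, or if $G=K_4$, then they share an edge $zq$ and $G=K(zq,L')$. Splitting $z$ gives $D(L')$, and the two paths are $yaqx$ and $ybqx$. In every coloring $y$ and $q$ agree, and $x$ may be given the color of $a$ or that of $b$.

Otherwise $G=K(K_2,L')$, where some triangle of $L'$ contains an end of $L'$. Then $L'=D(K_2)$, the vertex $z$ is the vertex of degree $4$ of the Moser spindle, and the two triangles share no edge. Splitting $z$ gives $H_0$, and the two paths are $ypqx$ and $yrsx$. They are symmetric, and the coloring with classes $\{y,q,s\}$, $\{x,p,v\}$, $\{u,r\}$ uses two colors on the first.
\end{proof}

We call a plane graph \emph{standard} if it is an expansion of a plane graph from $\TT$, its \emph{base}, in which all faces have length $3$ or $5$. All faces of a standard graph have length at most $5$. Our aim is to show that every \plf-graph is standard.

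Let $J$ be a plane quasi-vertex or quasi-edge whose ends $x$ and $y$ are non-adjacent and lie on the outer face. Note that $J$ is connected. Draw the edge $xy$ in the outer face, dividing it into two \emph{new} faces, and contract this edge if $J$ is a quasi-edge. Denote the result by $J^*$.

\begin{lemma}\label{lem-star}
The graph $J$ has at least two inner $3$-faces. If it has exactly two, then the following hold.
\begin{itemize}
\item[\rm(a)] $J^*$ is a \plf-graph and both new faces have length $3$. Thus the outer face of $J$ is bounded by two $x$--$y$ paths, the \emph{rims} of $J$. They have length $2$ if $J$ is a quasi-vertex and length $3$ if $J$ is a quasi-edge.
\item[\rm(b)] If $J$ is a quasi-edge and $J^*$ is standard, then $J$ is an expansion of a link with ends $x$ and $y$, in which the ends are not replaced. For each rim, some coloring of $J$ uses only two colors on it.
\end{itemize}
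\end{lemma}
\begin{proof}
By the minimality of $J$, the graph $J^*$ is $4$-critical; in particular it has no parallel edges. By Theorem~\ref{thm-ga} it has at least four triangles. They all bound faces, and only two faces are new. This proves the first assertion and (a).

In (b), the contracted vertex of $J^*$ lies on two $3$-faces, so it is a vertex of the base. Split it in the base along the corresponding two faces. By Lemma~\ref{lem-T}(b) we get a link. The split cuts through no patch, so $J$ is an expansion of this link. The colorings given by Lemma~\ref{lem-T}(b) lift to the required colorings of $J$.
\end{proof}

\begin{lemma}\label{lem-cut}
Let $x$ and $y$ be non-adjacent vertices of a \plf-graph $G$ that lie on two common faces $f$ and $g$.
\begin{itemize}
\item[\rm(a)] The faces $f$ and $g$ are bounded by $5$-cycles $xaypq$ and $xbyrs$, respectively, where $a\ne b$ and $a,b\notin\{p,q,r,s\}$.
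\item[\rm(b)] A simple closed curve formed by an $x$--$y$ arc in the closure of $f$ and an $x$--$y$ arc in the closure of $g$ has two $3$-faces on each side.
\item[\rm(c)] If all \plf-graphs with fewer vertices are standard, then so is $G$.
\end{itemize}
\end{lemma}
\begin{proof}
A simple closed curve through $x$, $f$, $y$ and $g$ divides $G$ into proper subgraphs $A$ and $B$ that share only $x$ and $y$. Both are colorable and $G$ is not, so we may assume that $A$ forces $x=y$ and $B$ forces $x\ne y$. Since $G$ is $4$-critical, $A$ is a quasi-vertex and $B$ is a quasi-edge. By Lemma~\ref{lem-star}, each of them has exactly two inner $3$-faces. Each of $f$ and $g$ is bounded by a rim of $A$ and a rim of $B$, which gives (a). Moving the two arcs of the curve within the closures of $f$ and $g$ does not change the side of any other face, which gives (b).

In (c), $A^*$ and $B^*$ are standard. The edge $xy$ lies on two $3$-faces of $A^*$, so it is an edge of the base of $A^*$ and lies in two triangles there. By Lemma~\ref{lem-T}(a), this base is $K(xy,L')$. By Lemma~\ref{lem-star}(b), $B$ is an expansion of a link $L$. Neither $x$ nor $y$ is replaced on either side, so $G$ is an expansion of $K(L,L')$. The faces of this graph correspond to $f$, $g$ and faces of the two bases, so they have length $3$ or $5$.
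\end{proof}

\section{A description of \plf-graphs}\label{sec-main}

We first treat graphs with no long odd face, and then graphs with a balanced $5$-cycle.

\begin{lemma}\label{lem-even}
If every odd face of a \plf-graph $G$ has length $3$, then $G$ is an expansion of $K_4$.
\end{lemma}
\begin{proof}
Divide the four $3$-faces into two pairs. We claim that some $4$-cycle separates the pairs. An edge-cut between the pairs in the dual graph has even size, and it corresponds to an edge-disjoint union of cycles of $G$. So if the claim fails, every such cut has at least six edges. By Menger's theorem, the dual then has six edge-disjoint paths from one pair to the other. Direct these paths, and give the remaining edges an Eulerian orientation. At each vertex of the dual, the in-degree and the out-degree agree modulo $3$. By the duality of flows and colorings~\cite{tutte}, $G$ is colorable, a contradiction.

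We thus have three balanced $4$-cycles, one for each pairing. Suppose that two of them, $C$ and $C'$, are chordless. The cycle $C'$ enters both sides of $C$, so it has a vertex in each. Its other two vertices lie on $C$ and are non-adjacent. Hence $C'$ divides a side of $C$ into two disks bounded by $4$-cycles, each containing exactly one $3$-face. This contradicts Lemma~\ref{lem-disk}(a).

So two of the three cycles have chords. A side of a $4$-cycle that contains a chord consists of two $3$-faces sharing that chord. Two pairs from different pairings have a common member, and hence some $3$-face $xyz$ is adjacent to $3$-faces $xyz'$ and $xzy'$. The third $4$-cycle separates $xyz$ from both of these, so it contains $xy$ and $xz$. Then $yz$ is its chord, and the fourth $3$-face is $yzx'$.

If two of $x'$, $y'$, $z'$ coincide, then $G$ contains $K_4$, so $G=K_4$. Otherwise one side of the $6$-cycle $xz'yx'zy'$ consists of the four $3$-faces. The other side is not a face, as $x'$ has degree at least $3$. By Lemma~\ref{lem-disk}(b), it is filled by a patch.
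\end{proof}

\begin{lemma}\label{lem-five}
Let $G$ be a \plf-graph such that all \plf-graphs with fewer vertices are standard. If $G$ has a balanced $5$-cycle, then $G$ has a $2$-cut.
\end{lemma}
\begin{proof}
Let $C=xcypq$ be any balanced $5$-cycle. It has no chord, since a chord would leave a side of a $4$-cycle with exactly one $3$-face, contrary to Lemma~\ref{lem-disk}(a). A \emph{half} of $C$ is the subgraph drawn in the closure of one of its sides. Each half is colorable and has exactly two triangles.

\claimz{cl-half}{Suppose that a half $H$ forces $x\ne y$ or forces $x=y$. Let $J\subseteq H$ be a corresponding quasi-edge or quasi-vertex, and let $M$ be the path $xcy$ or $ypqx$, respectively. Then $J$ has exactly two inner $3$-faces. One rim of $J$ forms with $M$ the boundary of a face of $G$, and the other forms with $M$ a balanced $5$-cycle. The inner vertices of $M$ have degree $2$ in $H$.}

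Here the outer face of $J$ is the one containing the other side of $C$. By Lemma~\ref{lem-star}, both triangles of $H$ bound inner faces of $J$. We check that no inner vertex of $M$ lies on a rim. For a quasi-vertex, this holds because $C$ has no chord. For a quasi-edge, $x$ and $y$ have no common neighbor in $J$, so a rim through $c$ would form with $cx$ or $cy$ a third triangle in $H$. Hence $M$ divides the outer face of $J$ into two disks, each bounded by a $5$-cycle made of $M$ and a rim. One disk contains the other side of $C$, and so exactly two $3$-faces. The second contains no $3$-face, and it is a face by Lemma~\ref{lem-disk}(a). This proves~\refclaim{cl-half}.

\medskip
In a coloring of a $5$-cycle, exactly one vertex has a color that is used only once. This vertex, called the \emph{pivot} in~\cite{DV}, determines the coloring up to renaming the colors. A half \emph{accepts} a vertex of $C$ if the colorings with that pivot extend to it. No vertex is accepted by both halves. Note that $x$ and $y$ have the same color exactly when the pivot is $p$ or $q$.

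Some half accepts at most two vertices, so it rejects two adjacent ones, say $p$ and $q$. It then forces $x\ne y$. Apply~\refclaim{cl-half}, and replace $C$ by the balanced $5$-cycle found there, which we again write as $xcypq$. Now $ypqx$ is a rim of $J$. The graph $J^*$ is standard, so the inner faces of $J$ have length at most $5$. By Lemma~\ref{lem-disk}(a) they are faces of $G$. Thus $J\cup M$ is a half of $C$. It rejects $p$ and $q$, and it accepts $c$ by Lemma~\ref{lem-star}(b).

If this half also accepts both $x$ and $y$, then the other half accepts no vertex outside $\{p,q\}$. If not, then the vertices it accepts all lie in $\{x,c\}$ or all lie in $\{c,y\}$. In every case we can relabel $C$ so that some half $H$ accepts no vertex outside $\{p,q\}$, that is, $H$ forces $x=y$.

By~\refclaim{cl-half}, $p$ and $q$ have degree $2$ in $H$. We can therefore exchange their colors in a coloring of $H$, so $H$ accepts both of them. Then the other half forces $x\ne y$, and by~\refclaim{cl-half}, $c$ has degree $2$ in it. It follows that $\{x,y\}$ separates $c$ from $p$.
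\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3con}]
Let $G$ be a counterexample with the fewest vertices. By Lemma~\ref{lem-cut}(c) and induction, all smaller \plf-graphs are standard. By Lemma~\ref{lem-even}, $G$ has an odd face $h$ of length at least $5$. By Lemma~\ref{lem-five}, $G$ has no balanced $5$-cycle. If $G$ had no $4$-face, Euler's formula would give $3|E(G)|\le 5|V(G)|-2$, contrary to Theorem~\ref{thm-ky}. So let $F=v_1v_2v_3v_4$ be a $4$-face.

We \emph{collapse} $F$ by identifying the non-adjacent vertices $v_1$ and $v_3$ to a vertex $w$. The edges $v_1v_2$ and $v_3v_2$ are merged, as are $v_1v_4$ and $v_3v_4$, and any other parallel edges are kept. The resulting plane multigraph $G'$ is not colorable. Its faces are the faces of $G$ other than $F$, so we can speak of balanced cycles in $G'$.

The edges $wv_2$ and $wv_4$ divide the other edges at $w$ into two intervals, one coming from $v_1$ and one from $v_3$. A cycle of $G'$ is \emph{broken} if it uses an edge from each interval. An unbroken cycle comes from a cycle of $G$ that has the same length and separates the faces other than $F$ in the same way. This gives the following.

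\claimz{cl-broken}{Every balanced $5$-cycle of $G'$ is broken. In particular, it passes through $w$ and uses neither $wv_2$ nor $wv_4$.}

A broken cycle $Z$ is a $v_1$--$v_3$ path in $G$. If it avoids $v_2$ and $v_4$, we can close this path through either of them. Each side of $Z$ then corresponds to a side of a cycle of length $|Z|+2$ in $G$ containing the same faces. That side is not a face of $G$, because $v_2$ and $v_4$ have degree at least $3$.

\claimz{cl-tri}{Each side of each triangle of $G'$ contains a $3$-face of $G$.}

This is clear for an unbroken triangle. For a broken one, which necessarily avoids $v_2$ and $v_4$, it follows from the preceding remark and Lemma~\ref{lem-disk}(a).

\medskip
Let $G''$ be a $4$-critical subgraph of $G'$.

\claimz{cl-sub}{$G''$ is a standard \plf-graph, and each of its $3$-faces contains exactly one $3$-face of $G$. Vertices that are non-adjacent in $G''$ are non-adjacent in $G'$.}

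By Theorem~\ref{thm-ga}, $G''$ has at least four $3$-faces. They are disjoint, and by~\refclaim{cl-tri} each contains one of the four $3$-faces of $G$. Since $G''$ is smaller than $G$, the first sentence follows. An edge of $G'$ joining non-adjacent vertices of $G''$ would lie in a face of $G''$ of length $4$ or $5$. It would cut a triangle off this face, contrary to~\refclaim{cl-tri}. This proves~\refclaim{cl-sub}.

In particular, for $i\in\{2,4\}$, if $v_i$ belongs to $G''$ then so does the edge $wv_i$, and every facial cycle of $G''$ through $w$ and $v_i$ uses this edge.

\claimz{cl-cut}{$G''$ has a $2$-cut containing $w$.}

Suppose first that $G''$ is $3$-connected. By minimality it is an expansion of $K_4$. Its face containing $h$ is then either a $3$-face containing one $3$-face of $G$, or a $4$-face containing none. If the boundary of this face is broken, it avoids $v_2$ and $v_4$. So in any case the face corresponds to a side of a cycle of $G$ that is longer by at most two. This contradicts Lemma~\ref{lem-disk}(c).

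Hence $G''$ has a $2$-cut $\{x,y\}$. In the notation of Lemma~\ref{lem-cut}, the $5$-cycles $xbypq$ and $xayrs$ are balanced, so both contain $w$ by~\refclaim{cl-broken}. If $w\notin\{x,y\}$, then $w\in\{p,q\}\cap\{r,s\}$. In this case $w$ lies on both $f$ and $g$ and is non-adjacent to $x$ or to $y$, so it forms a $2$-cut with that vertex. This proves~\refclaim{cl-cut}.

\medskip
Fix a $2$-cut $\{w,y\}$ of $G''$, with faces $f=waypq$ and $g=wbyrs$ as in Lemma~\ref{lem-cut}. The cycles $wayb$, $wbypq$ and $wayrs$ are balanced. By~\refclaim{cl-broken}, the edges $wb$ and $wq$ lie in different intervals at $w$, and so do $wa$ and $ws$. Together with~\refclaim{cl-sub}, this shows that $a,b,y\notin V(F)$ and that neither $v_2$ nor $v_4$ lies on the boundary of $f$ or $g$. There are two possibilities.

\begin{itemize}
\item[I.] The edges $wa$ and $wq$ lie in different intervals. Then so do $wb$ and $ws$. Hence one of $v_2$, $v_4$ lies inside $f$ and the other lies inside $g$.
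\item[II.] The edges $wa$ and $wq$ lie in one interval, and $wb$ and $ws$ lie in the other. Then the boundaries of $f$ and $g$ are unbroken. By Lemma~\ref{lem-disk}(a), $f$ and $g$ are faces of $G$, one incident with $v_1$ and the other with $v_3$.
\end{itemize}

All of this applies equally to the second collapse of $F$, which identifies $v_2$ with $v_4$. Denote the corresponding objects by $w'$, $y'$, $a'$, $b'$, $f'$ and $g'$.

\claimz{cl-type}{Both collapses are of type II.}

By symmetry, suppose that the first collapse is of type I, with $v_2$ inside $f$ and $v_4$ inside $g$. Then $w$ is the only neighbor of $v_2$ on the boundary of $f$. Indeed, an edge $v_2a$ or $v_2q$ would contradict~\refclaim{cl-tri}. An edge $v_2y$ or $v_2p$ would give the $5$-cycle $wv_2yrs$ or $wv_2pyb$, which is balanced by Lemma~\ref{lem-cut}(b) and contradicts~\refclaim{cl-broken}. So all neighbors of $v_2$ in $G'$ other than $w$ lie inside $f$. Likewise, those of $v_4$ lie inside $g$.

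Consider the balanced cycle $w'a'y'b'$ of the second collapse, and recall that $a',y',b'\notin V(F)$. It cannot come from a cycle $v_2a'y'b'$ or $v_4a'y'b'$ of $G$, since in $G'$ such a cycle lies in the closure of $f$ or of $g$ and is not balanced. So, up to exchanging $a'$ and $b'$, it comes from a path $v_2a'y'b'v_4$. Then $Z=wv_2a'y'b'v_4$ is a balanced cycle of $G'$. The vertex $a'$ is inside $f$ and $b'$ is inside $g$, so $y'$ is on the boundary of both.

The cycle $Z$ meets $G''$ only in $w$ and $y'$. Each of its sides contains a $3$-face of $G''$, and hence a vertex of $G''$. Thus $\{w,y'\}$ is a $2$-cut of $G''$. By Lemma~\ref{lem-cut} for this cut, the path $wv_2a'y'$ and the $w$--$y'$ path of length $2$ on the boundary of $g$ form a balanced $5$-cycle. This contradicts~\refclaim{cl-broken} and proves~\refclaim{cl-type}.

\medskip
Now $f$, $g$, $f'$ and $g'$ are $5$-faces of $G$. The last two are incident with $v_2$ or $v_4$, so they differ from the first two. There is a simple closed curve through $F$, $f$ and $g$ that meets $G$ only in $v_1$, $y$ and $v_3$, and it separates $v_2$ from $v_4$. An arc from $v_2$ to $v_4$ through $f'$, $y'$ and $g'$ must meet this curve. Therefore $y'=y$.

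It follows that $G$ has paths $v_ia_iy$ for $1\le i\le 4$, where $\{a_1,a_3\}=\{a,b\}$ and $\{a_2,a_4\}=\{a',b'\}$. They divide the complement of $F$ into four disks $\Delta_1,\ldots,\Delta_4$. With indices modulo $4$, the disk $\Delta_i$ is bounded by the $5$-cycle $v_ia_iya_{i+1}v_{i+1}$, or by the triangle $v_ia_iv_{i+1}$ if $a_i=a_{i+1}$.

Let $t_i$ be the number of $3$-faces in $\Delta_i$. Since $wayb$ and $w'a'yb'$ are balanced, $t_i+t_{i+1}=2$ for all $i$. No triangle or $5$-cycle of $G$ is balanced, so $t_i\ne 2$. Thus $t_i=1$ for all $i$. By Lemma~\ref{lem-disk}(c), none of the four disks contains the face $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-list} and~\ref{thm-main}]
By Theorem~\ref{thm-3con}, Lemma~\ref{lem-cut}(c) and induction, every \plf-graph is standard. Its base is a \plfnof-graph by Lemma~\ref{lem-T}. Both directions of Theorem~\ref{thm-main} now follow from Lemma~\ref{lem-patch}.

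A \plfnof-graph has no $4$-face, so it equals its base and belongs to $\TT$. Conversely, a drawing $G$ of a graph in $\TT$ is a \plf-graph by Lemma~\ref{lem-T}. It is standard, so its faces have length at most $5$. If $k$ of them have length $4$, then Euler's formula gives $3|E(G)|=5|V(G)|-2+k$. By Lemma~\ref{lem-T}, $k=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aksenov} V.~A. Aksenov, On continuation of $3$-colouring of planar graphs (in Russian), \emph{Diskret. Analiz} 26 (1974), 3--19.

\bibitem{aksmel} V.~A. Aksenov and L.~S. Mel'nikov, Some counterexamples associated with the three-color problem, \emph{J. Combin. Theory Ser. B} 28 (1980), 1--9.

\bibitem{BDKLY} O.~V. Borodin, Z. Dvo\v{r}\'ak, A.~V. Kostochka, B. Lidick\'y and M. Yancey, Planar $4$-critical graphs with four triangles, \emph{European J. Combin.} 41 (2014), 138--151.

\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B. Lidick\'y and M. Yancey, Short proofs of coloring theorems on planar graphs, \emph{European J. Combin.} 36 (2014), 314--321.

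\bibitem{dirac} G.~A. Dirac, The structure of $k$-chromatic graphs, \emph{Fund. Math.} 40 (1953), 42--55.

\bibitem{DKT} Z. Dvo\v{r}\'ak, D. Kr\'al' and R. Thomas, Three-coloring triangle-free graphs on surfaces V. Coloring planar graphs with distant anomalies, arXiv:0911.0885.

\bibitem{DL} Z. Dvo\v{r}\'ak and B. Lidick\'y, $3$-coloring triangle-free planar graphs with a precolored $8$-cycle, \emph{J. Graph Theory} 80 (2015), 98--111.

\bibitem{DV} Z. Dvo\v{r}\'ak and J. Venters, Triangle-free planar graphs with small independence number, arXiv:1702.02888.

\bibitem{GT} J. Gimbel and C. Thomassen, Coloring graphs with fixed genus and girth, \emph{Trans. Amer. Math. Soc.} 349 (1997), 4555--4564.

\bibitem{grotzsch} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.

\bibitem{grunbaum} B. Gr\"unbaum, Gr\"otzsch's theorem on $3$-colorings, \emph{Michigan Math. J.} 10 (1963), 303--310.

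\bibitem{havel} I. Havel, On a conjecture of B. Gr\"unbaum, \emph{J. Combin. Theory} 7 (1969), 184--186.

\bibitem{KYgrotzsch} A.~V. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, \emph{Combinatorica} 34 (2014), 323--329.

\bibitem{KYbrooks} A.~V. Kostochka and M. Yancey, A Brooks-type result for sparse critical graphs, \emph{Combinatorica} 38 (2018), 887--934.

\bibitem{steinberg} R. Steinberg, The state of the three color problem, in \emph{Quo Vadis, Graph Theory?}, Ann. Discrete Math. 55 (1993), 211--248.

\bibitem{TW} R. Thomas and B. Walls, Three-coloring Klein bottle graphs of girth five, \emph{J. Combin. Theory Ser. B} 92 (2004), 115--135.

\bibitem{tutte} W.~T. Tutte, A contribution to the theory of chromatic polynomials, \emph{Canad. J. Math.} 6 (1954), 80--91.

\end{thebibliography}

\end{document}
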